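\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage[hmargin=3.2cm,foot=0.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\sfD}{\mathsf{D}}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Image}{Image}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

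\title{The exact range of the Weyl principle in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.H.G.~Fu conjectured that the restrictions of the Holmes-Thompson intrinsic volumes to a submanifold of a normed space depend only on the induced Finsler metric. D.~Faifman and T.~Wannerer disproved this from codimension three on, and left codimensions one and two open. We determine all dimensions, codimensions and degrees in which the conjecture is true. For manifolds of dimension $m\geq 3$ and in each degree $1\leq k\leq m-2$, it holds for all pairs of isometric immersions of codimensions $c_1,c_2$ if and only if $c_1+c_2\leq 2$. In particular, the full Weyl principle holds for hypersurfaces and fails in codimension two. We also extend the Beez-Killing rigidity theorem to normed spaces, and show that the Weyl principle for hypersurfaces is lost if the unit sphere is strictly convex but not positively curved.
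\end{abstract}

\maketitle

\section{Introduction}

By a theorem of H.~Weyl \cite{weyl}, the intrinsic volumes of a submanifold of Euclidean space can be computed from its Riemannian metric. In the language of valuations, the pullback of an intrinsic volume under an isometric immersion does not depend on the immersion. Statements of this type go by the name of the \emph{Weyl principle}, and they are known in contact, pseudo-Riemannian and K\"ahler geometry \cite{faifman_contact,BFaS,BFSW}.

Let $(V,F)$ be a finite-dimensional real normed space. Unless stated otherwise, the unit sphere of a norm is assumed to be smooth and of positive Gauss curvature. The part of the intrinsic volumes is then played by the \emph{Holmes-Thompson intrinsic volumes} $\mu_k^F$ of J.C.~\'Alvarez Paiva and E.~Fernandes \cite{AF} and A.~Bernig \cite{bernig_HT}. Among the even, continuous, translation-invariant valuations of degree $k$, the valuation $\mu_k^F$ is singled out by agreeing with the Holmes-Thompson volume on all $k$-dimensional subspaces.

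We call two smooth immersions $e_i\colon M\looparrowright (V_i,F_i)$, $i=1,2$, an \emph{isometric pair} if $e_1^*F_1=e_2^*F_2$. We write $m=\dim M$, and $c_i=\dim V_i-m$ for the codimensions.

\begin{conjecture}[{J.H.G.~Fu \cite[p.~107]{alesker_fu}}]\label{conj:fu}
Every isometric pair satisfies $e_1^*\mu_k^{F_1}=e_2^*\mu_k^{F_2}$ for all $k$.
\end{conjecture}

The conjecture was studied by D.~Faifman and T.~Wannerer \cite{FW}. It is trivial for $k=0$, and they verified it for $k\geq m-1$, which covers the case $m\leq 2$. For $m\geq 3$ they considered the special case $e_1=e_2$, in which only the norm varies. An immersion satisfies their \emph{weak Weyl principle} (WWP) if this special case holds on each open subset of $M$. They proved that WWP always holds in codimension at most two, that it holds for a residual set of immersions in codimension at most $m$, and that it can fail in codimension three.

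Three problems are posed in \cite[Section 6]{FW}. The first is whether the full Weyl principle, that is Conjecture~\ref{conj:fu}, holds for hypersurfaces. The second is the conjecture that it fails in codimension two. The third is whether the residual set above can be replaced by an open dense one. We solve all three.

\subsection{Main results}
Our main theorem gives the exact range of validity of Conjecture~\ref{conj:fu} in all the remaining degrees.

\begin{MainTheorem}\label{thm:main}
Let $m\geq 3$, $1\leq k\leq m-2$ and $c_1,c_2\geq 0$. The equality
\[e_1^*\mu_k^{F_1}=e_2^*\mu_k^{F_2}\]
holds for every isometric pair of immersions of an $m$-dimensional manifold with codimensions $c_1,c_2$ if and only if $c_1+c_2\leq 2$.
\end{MainTheorem}

Thus the full Weyl principle holds for hypersurfaces, with no assumption of genericity or on the second fundamental form. Since smooth valuations form a sheaf \cite{alesker2}, every Finsler manifold that is locally isometric to hypersurfaces of normed spaces carries canonical intrinsic volumes. In codimension two the principle fails already for two explicit immersions into a single normed space, whose norm is the fourth root of a polynomial and is arbitrarily close to Euclidean (Example~\ref{exm:12}).

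It was suggested in \cite{FW} that the hypersurface case might be governed by a Finslerian analogue of the rigidity of Euclidean hypersurfaces. Our proof of Theorem~\ref{thm:main} also covers hypersurfaces that are not rigid, and it yields the following extension of the Beez-Killing theorem as a by-product.

\begin{MainTheorem}\label{thm:rigidity}
Let $e_1,e_2$ be an isometric pair with $c_1=c_2=1$ and $M$ connected. Assume that the second fundamental form of $e_1$ has rank at least three everywhere. Then $e_2=A\circ e_1$ for an affine isomorphism $A\colon V_1\to V_2$. If $M$ is closed, then $A$ is an isometry.
\end{MainTheorem}

The valuation $\mu_1^F$ is defined and smooth for every norm that is smooth away from the origin, and it depends linearly on $F$. One might therefore expect the curvature of the unit sphere to be irrelevant. This is not the case.

\begin{MainTheorem}\label{thm:curvature}
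For every $m\geq 3$ there are a strictly convex norm $F$ on $\RR^{m+1}$, with a real analytic unit sphere whose Gauss curvature vanishes somewhere, and two embeddings $e_1,e_2\colon M^m\to\RR^{m+1}$, such that $e_1^*F=e_2^*F$ and $e_1^*\mu_1^F\neq e_2^*\mu_1^F$.
\end{MainTheorem}

The third problem requires only a modification of the transversality argument of \cite{FW}.

\begin{MainTheorem}\label{thm:open}
If $m+3\leq \dim V\leq 2m$, then the immersions $M\looparrowright V$ satisfying WWP contain an open and dense subset of all immersions in the Whitney topology.
\end{MainTheorem}

Let us describe the proof of the positive part of Theorem~\ref{thm:main}. We combine the two immersions into a single one, $e=(e_1,e_2)\colon M\looparrowright V_1\oplus V_2$, as is customary in Riemannian rigidity theory \cite{DT}. The function $F_1-F_2$ vanishes on the tangent vectors of $e$. The main step is to deduce that the first normal spaces of $e$ have dimension at most two, although the codimension of $e$ may be $m+2$. This is a pointwise statement about polynomial vector fields tangent to a convex hypersurface. Problems of a similar kind arise in the work of S.~Ivanov \cite{ivanov} and of S.~Ivanov, D.~Mamaev and A.~Nordskova \cite{IMN} on linearly equivalent sections of convex bodies. A Codazzi-type identity and a dimension count then show that the two pullbacks of $\mu_1$ coincide.

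\subsection{Plan of the paper}
Section~\ref{sec:background} collects the results on valuations that we use, along with a lemma on double forms. In Section~\ref{sec:restriction} we express the restriction of $\mu_1^F$ through explicit derivatives of the norm. The main theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:problems} lists some questions that remain.

\section{Background and preparation}\label{sec:background}

\subsection{Norms}
For a norm $F$ we put $L=\frac12F^2$. For $v\neq 0$ the Hessian $g_v=d_v^2L$ is positive definite, and $d_vL(v)=F(v)^2$.

\begin{lemma}\label{lem:plane}
Let $v,w$ be linearly independent and $r\in\Span(v,w)$. If $d_vL(r)=d_wL(r)=0$, then $r=0$.
\end{lemma}
\begin{proof}
Otherwise $d_vL$ and $d_wL$ are proportional on $\Span(v,w)$. As $dL$ is odd and $1$-homogeneous, $d_vL=d_{cw}L$ on this plane for some $c\neq0$. But the differential of a strictly convex function is injective.
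\end{proof}

We call a function on $V$ \emph{admissible} if it is even, $1$-homogeneous and smooth away from the origin. Every admissible function is a difference of two norms.

Let $F$ be admissible and $n=\dim V$. The cosine transform is bijective on even smooth functions on the sphere. Hence, with an auxiliary Euclidean structure, $F(y)=\int_{S^{n-1}}|\xi(y)|\rho(\xi)\,d\xi$ for a unique even smooth $\rho$. Extend $\rho$ to $V^*\setminus 0$ with homogeneity $-n-1$. Integration in polar coordinates gives the classical representation (cf.\ \cite{koldobsky})
\begin{equation}\label{eq:levy}
F(y)=\frac2\pi\int_{V^*}\big(1-\cos\xi(y)\big)\rho(\xi)\,d\xi .
\end{equation}
It involves only the measure $\rho\,d\xi$, which we may write in any linear coordinates.

\subsection{Valuations}
A smooth valuation on an oriented manifold $M^m$ is a functional
\[\phi(X)=\int_X\mu+\int_{\nc(X)}\omega\]
on the compact submanifolds with corners $X\subset M$. Here $\nc(X)$ is the conormal cycle in the cosphere bundle $\PP_M=\PP_+(T^*M)$, $\mu\in\Omega^m(M)$ and $\omega\in\Omega^{m-1}(\PP_M)$. Equality of smooth valuations is a local matter, so orientability is no restriction for us. We will use the following facts.

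\begin{enumerate}
\item[(V1)] A smooth valuation $\phi$ determines, and is determined by, its defining currents $C(\phi)\in C^\infty(M)$ and $T(\phi)\in\Omega^m(\PP_M)$ \cite{BB}.

\item[(V2)] Let $e\colon M\looparrowright V$ be an immersion. For $(x,[\xi])\in M\times\PP_+(V^*)$ with $\xi\circ d_xe\neq0$, put $\bar\alpha(x,[\xi])=(e(x),[\xi])\in\PP_V$ and $\beta(x,[\xi])=(x,[\xi\circ d_xe])\in\PP_M$. Then
\[C(e^*\phi)=e^*C(\phi),\qquad T(e^*\phi)=\beta_*\bar\alpha^*T(\phi),\]
see \cite{alesker_integral} and \cite[Section 2.2]{FW}. The fibers of $\beta$ are open hemispheres. The blow-up used in these references only adds their boundaries.

\item[(V3)] The valuations $\mu_k^F$ are smooth, and $\mu^F_k$ is a universal multiple of the Alesker power $(\mu_1^F)^k$ \cite{bernig_HT}. Since the product commutes with pullbacks, $e_1^*\mu_1^{F_1}=e_2^*\mu_1^{F_2}$ implies $e_1^*\mu_k^{F_1}=e_2^*\mu_k^{F_2}$ for all $k$ \cite[Proposition 2.7]{FW}.

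\item[(V4)] One has $C(\mu_1^F)=0$ and $T(\mu_1^F)=\kappa_n\,\rho\,\alpha\wedge\vol_{S^{n-1}}$, where $\alpha$ is the contact form on $V\times S^{n-1}$ and $\kappa_n\neq 0$ depends only on $n$ \cite[Lemma 3.1]{FW}.

\item[(V5)] A smooth translation-invariant valuation on $V$ is given by translation-invariant forms, and is determined by its values on convex bodies \cite{alesker1}. If it is even and $1$-homogeneous, it is determined by its values on segments \cite{klain}.
\end{enumerate}

By linearity, $\mu_1^F$ is defined for every admissible $F$. It satisfies (V4), and $\mu_1^F([0,y])=F(y)$.

\subsection{Double forms}
A \emph{double form} of degree $j$ on $\RR^m$ is an element of $\Lambda^j(\RR^m)^*\otimes\Lambda^j(\RR^m)^*$. Under the wedge product in both factors, double forms make up a commutative algebra. A bilinear form $h$ is a double form of degree one, and
\[\tfrac1{j!}h^j(u_1,\dots,u_j;w_1,\dots,w_j)=\det\big(h(u_a,w_b)\big)_{a,b=1}^j .\]
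We write $\iota_v\Psi$ for the contraction of $\Psi$ with $v$ in the second factor.

\begin{lemma}\label{lem:pencil}
Let $h_1,h_2$ be symmetric bilinear forms on $\RR^m$, let $j\geq1$, and let $\mathcal A$ be the span of $h_1^j,h_1^{j-1}h_2,\dots,h_2^j$. If $\Psi\colon\RR^m\setminus0\to\mathcal A$ is continuous and $\iota_v\Psi(v)=0$ for all $v$, then $\Psi=0$.
\end{lemma}
\begin{proof}
We first recall why a non-zero $\Psi_0\in\mathcal A$ has a non-zero restriction to some $j$-dimensional subspace. Regard the elements of $\mathcal A$ as symmetric operators on $\Lambda^j\RR^m$, and suppose that all these restrictions of $\Psi_0$ vanish. For any symmetric $h$, computing in an orthonormal eigenbasis of $h$ gives $\tr(\Psi_0\circ h^j)=0$. As $\Psi_0$ is a linear combination of such powers $h^j$, we get $\tr(\Psi_0\circ\Psi_0)=0$, so $\Psi_0=0$.

Now assume $\Psi(v_0)\neq0$, and choose a $j$-dimensional subspace $H$ with $\Psi(v_0)|_H\neq0$. Then $v_0\notin H$. Let $\omega$ be a volume form on $H'=H\oplus\RR v_0$. For $v\in H'\setminus 0$, the double form $\Psi(v)|_{H'}$ is symmetric and annihilated by $\iota_v$. It therefore equals $c(v)\,\iota_v\omega\otimes\iota_v\omega$, where $c(v)\neq0$ near $v_0$. These double forms span a space of dimension $\frac12(j+1)(j+2)$, which contradicts $\dim\mathcal A\leq j+1$.
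\end{proof}

\section{Computing the restriction}\label{sec:restriction}

In this section $O\subset\RR^m$ is a connected open set, $m\geq 3$, and $e\colon O\looparrowright V$ is an immersion. We abbreviate $e_{ab}=\partial_a\partial_be$.

\subsection{A sequence of double forms}
For $y\in V$, let $\partial_y$ be the directional derivative on $V$. For $x\in O$, consider the constant coefficient operator
\[\sfD_x=\sum_{a,b=1}^m(dx_a\otimes dx_b)\,\partial_{e_{ab}(x)},\]
which acts on functions on $V$ with values in double forms.

\begin{definition}
Let $F$ be smooth near the non-zero tangent vectors of $e$. For $x\in O$, $v\in\RR^m\setminus0$ and $0\leq j\leq m$, put
\[\Phi_j(x,v)=\Phi_j^{e,F}(x,v)=\tfrac1{j!}(\sfD_x^jF)(d_xe(v)).\]
\end{definition}

Thus $\Phi_0=e^*F$, and $\Phi_1$ has the components $d_{de(v)}F(e_{ab})$. In general, the components of $\Phi_j$ are
\[\Phi_{IJ}(x,v)=(P_{IJ}(\partial)F)(d_xe(v)),\qquad P_{IJ}(\xi)=\det\big(\xi(e_{ab}(x))\big)_{a\in I,\,b\in J},\]
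where $I,J\subset\{1,\dots,m\}$ have $j$ elements.

\begin{lemma}\label{lem:codazzi}
Let $j\geq1$.
\begin{enumerate}
\item[(i)] If $\Phi_{j-1}$ vanishes identically, then $\iota_v\Phi_j(x,v)=0$ for all $x$ and $v$.
\item[(ii)] Suppose $0\in O$ and $\Phi_l(0,\bullet)=0$ for all $l<j$. Then $\Phi_j(0,\bullet)$ does not change when $e(x)$ is replaced by $e(x+\frac12\Gamma(x,x))$, where $\Gamma\colon\Sym^2\RR^m\to\RR^m$ is linear.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix $v$, and let $d=\sum_a(dx_a\otimes1)\,\partial/\partial x_a$ be the exterior derivative in the first factor. Since the third derivatives of $e$ are symmetric, $d\sfD_x=0$. Hence only the dependence of the point $d_xe(v)$ on $x$ contributes to $d\Phi_{j-1}$, and
\[d\Phi_{j-1}=\frac1{(j-1)!}\sum_{a,b}v_b\,(dx_a\otimes1)\,\big(\partial_{e_{ab}}\sfD_x^{j-1}F\big)(d_xe(v))=\iota_v\Phi_j .\]

(ii) The differential $d_0e$ is unchanged, and $\sfD_0$ becomes $\sfD_0+\sfD'$, where $\sfD'$ differentiates only along $\Image d_0e$. The two operators commute. By assumption $\sfD_0^lF$ vanishes on $\Image d_0e\setminus0$ for $l<j$, and then so does $(\sfD')^{j-l}\sfD_0^lF$. The binomial formula completes the proof.
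\end{proof}

\subsection{The defining current}
By \cite[Theorem C]{FW}, the valuation $e^*\mu_1^F$ is determined by the immersion together with finitely many normal derivatives of $F$. To compare different immersions we need to know which combinations of derivatives occur. We find them by taking Fourier transforms of the fiber integrals of \cite[Section 4]{FW}; for another use of the Fourier transform of defining currents, see \cite{FW_fourier}.

\begin{proposition}\label{prop:restriction}
Let $e_i\colon O\looparrowright V_i$ be immersions and $F_i$ admissible functions on $V_i$, $i=1,2$.
\begin{enumerate}
\item[(i)] If $\Phi_j^{e_1,F_1}=\Phi_j^{e_2,F_2}$ for all $j$, then $e_1^*\mu_1^{F_1}=e_2^*\mu_1^{F_2}$.
\item[(ii)] If $e_1^*\mu_1^{F_1}=e_2^*\mu_1^{F_2}$, and $\partial_me_1$ and $\partial_me_2$ are constant, then $\Phi_1^{e_1,F_1}=\Phi_1^{e_2,F_2}$.
\end{enumerate}
\end{proposition}

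\begin{proof}
We first consider a single immersion $e\colon O\looparrowright V$ and an admissible $F$, with $n=\dim V$. By (V2) and (V4), $C(e^*\mu_1^F)=0$.

\emph{Step 1: the fiber integral.} We identify forms on a cosphere bundle with their lifts to the cotangent bundle minus the zero section. On any cotangent bundle, let $\lambda$ be the Liouville form and $\calE$ the Euler vector field. Then (V4) reads
\[T(\mu_1^F)=\kappa_n\,\lambda\wedge\iota_\calE(\rho\,d\xi),\]
because the right hand side is dilation invariant, is annihilated by $\iota_\calE$, and has the correct restriction to $V\times S^{n-1}$.

Put $\pi(x,\xi)=(x,p)$ with $p=\xi\circ d_xe$. For $p\neq0$, the fiber of $\pi$ over $(x,p)$ is an affine space that projects diffeomorphically onto the fiber of $\beta$ over $(x,[p])$. The map $\pi$ relates the Euler fields, and the two Liouville forms pull back to the same form on $O\times V^*$. Hence (V2) gives
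\begin{equation}\label{eq:current}
T(e^*\mu_1^F)=\kappa_{m,n}\,\lambda\wedge\iota_\calE\Omega,\qquad\Omega=\pi_*(\rho\,d\xi),
\end{equation}
where $\kappa_{m,n}=\pm\kappa_n$ depends only on $m$ and $n$. If $n=m$, we orient $V$ by means of $e$.

Fix $x$, and complete $\partial_1e(x),\dots,\partial_me(x)$ to a positive basis of $V$. Let $\xi_1,\dots,\xi_m$ and $\eta\in\RR^{n-m}$ be the corresponding coordinates on $V^*$. At the points over $x$ we have $p_a=\xi_a$ and $dp_a=d\xi_a+\sum_b\xi(e_{ab})\,dx_b$. Therefore
\begin{equation}\label{eq:Omega}
\Omega_{(x,p)}=\int_{\RR^{n-m}}\rho(\xi)\bigwedge_{a=1}^m\Big(dp_a-\sum_{b}\xi(e_{ab})\,dx_b\Big)\,d\eta,\qquad\xi=(p,\eta).
\end{equation}
Up to universal signs, the coefficients of $\Omega$ are thus the functions
\[\Omega_{IJ}(x,p)=\int_{\RR^{n-m}}P_{IJ}(p,\eta)\,\rho(p,\eta)\,d\eta .\]
The integrand is homogeneous of degree at most $m-n-1$. Hence the integral converges absolutely and is continuous in $p\neq0$.

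\emph{Step 2: the Fourier transform.} Let $\varphi$ be a Schwartz function on $\RR^m$ such that $\widehat\varphi(p)=\int \exp(\mathrm i\langle p,v\rangle)\varphi(v)\,dv$ has compact support in $\RR^m\setminus0$. We claim that for $|I|=|J|=j$,
\begin{equation}\label{eq:fourier}
\int_{\RR^m}\Phi_{IJ}(x,v)\varphi(v)\,dv=-\frac{2\,\mathrm i^j}{\pi}\int_{\RR^m}\Omega_{IJ}(x,p)\widehat\varphi(p)\,dp .
\end{equation}

Take an even $\gamma\in C_c^\infty(V)$ of integral one, and put $F^\epsilon(y)=\epsilon\,(F*\gamma)(y/\epsilon)$. By \eqref{eq:levy},
\[F^\epsilon(y)=\frac2\pi\int_{V^*}\big(1-\widehat\gamma(\epsilon\xi)\cos\xi(y)\big)\rho(\xi)\,d\xi .\]
The expression in parentheses and each of its $y$-derivatives are bounded by a multiple of $(1+|y|^2)\min(1,|\xi|^2)$. We may therefore differentiate under the integral sign and apply Fubini's theorem. Since $\int\varphi=0$ and $\rho,\widehat\gamma$ are even, we obtain
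\[\int_{\RR^m}(P_{IJ}(\partial)F^\epsilon)(d_xe(v))\varphi(v)\,dv=-\frac{2\,\mathrm i^j}\pi\int_{V^*}P_{IJ}(\xi)\,\widehat\gamma(\epsilon\xi)\,\widehat\varphi(p)\,\rho(\xi)\,d\xi .\]
The derivatives of order $j$ of $F*\gamma$ are $O((1+|y|)^{1-j})$, so
\[|P_{IJ}(\partial)F^\epsilon(y)|\leq C(\epsilon+|y|)^{1-j}\]
with $C$ independent of $\epsilon$. As $j\leq m$, the function $|v|^{1-j}$ is locally integrable on $\RR^m$. Letting $\epsilon\to0$, we get \eqref{eq:fourier} by dominated convergence on both sides.

\emph{Step 3: conclusion.} By \eqref{eq:fourier}, the double forms $\Phi_j$ determine $\Omega$ by a rule that does not involve $n$. The Euclidean inclusions $\RR^m\subset\RR^n$ have the same $\Phi_j$ for all $n$, and they induce the same non-zero valuation on $\RR^m$. Hence $\kappa_{m,n}$ does not depend on $n$, and (i) follows from \eqref{eq:current} and (V1).

For (ii), let $\Delta_{ab}$ be the difference of the functions $\Omega_{\{a\}\{b\}}$ of the two immersions. By \eqref{eq:current} and \eqref{eq:Omega}, comparing the terms of degree two in $dx$ gives
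\[\sum_{a,b,c,l}p_c\,p_l\,\Delta_{ab}\;dx_l\wedge dx_b\wedge\iota_{\partial/\partial p_c}\iota_{\partial/\partial p_a}(dp_1\wedge\dots\wedge dp_m)=0 .\]
By assumption, $\Delta_{ab}=0$ if $a=m$ or $b=m$. For $a,b<m$, the coefficient of $dx_m\wedge dx_b\wedge\iota_{\partial/\partial p_m}\iota_{\partial/\partial p_a}(dp_1\wedge\dots\wedge dp_m)$ is then $p_m^2\Delta_{ab}$. By continuity, all $\Delta_{ab}$ vanish for $p\neq0$.

By \eqref{eq:fourier}, the Fourier transform of $\Phi_1^{e_1,F_1}(x,\bullet)-\Phi_1^{e_2,F_2}(x,\bullet)$ is supported at the origin, so this function is a polynomial. It is also bounded and odd, hence zero.
\end{proof}

\section{The full Weyl principle}\label{sec:proofs}

\subsection{Geometric preliminaries}
The second fundamental form of an immersion $e\colon M\looparrowright V$ at $x$ is the linear map $\Sym^2T_xM\to V/\Image d_xe$ induced by $d_x^2e$. Its image is the \emph{first normal space}. The following proposition is the heart of the paper.

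\begin{proposition}\label{prop:key}
Let $(E,F)$ be a normed space with $\dim E\geq3$, and put $L=\frac12F^2$. Let $U\supset E$ be a vector space with $\dim U/E\leq2$, and let $B\colon\Sym^2E\to U$ be linear. Suppose there is a smooth map $\ell\colon E\setminus0\to U^*$ such that for all $v\neq0$ and all $w\in E$,
\[\ell_v|_E=d_vL,\qquad\ell_v(B(v,w))=0.\]
Then $\Image B\cap E=0$.
\end{proposition}

Write $R=\Image B\cap E$, and let $h\colon\Sym^2E\to U/E$ be induced by $B$. The symmetric bilinear forms $S_v=\ell_v\circ B$ satisfy $S_v(v,\bullet)=0$. They are related to $R$ by
\begin{equation}\label{eq:R}
S_v(\sigma)=d_vL(r)\qquad\text{whenever }\sigma\in\Sym^2E\text{ and }r=B(\sigma)\in R.
\end{equation}
Differentiating $\ell_v(B(v,w))=0$ with respect to $v$ in the direction $u$, we find that
\begin{equation}\label{eq:derivative}
S_v(u,w)=-g_v(u,B(v,w))\qquad\text{whenever }h(v,w)=0.
\end{equation}
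We call a vector $z\neq0$ \emph{isotropic} if $h(z,z)=0$.

\begin{lemma}\label{lem:isotropic}
If $z$ is isotropic, then $S_z=0$, and $B(z,\bullet)$ vanishes on $\Ker h(z,\bullet)$.
\end{lemma}
\begin{proof}
Taking $v=w=z$ in \eqref{eq:derivative} gives $B(z,z)=0$. Hence $S_v(z,z)=0$ for all $v$. For $v=z+tu$ it follows that
\[t^2S_v(u,u)=S_v(v,v)-2S_v(v,z)+S_v(z,z)=0 .\]
Dividing by $t^2$ and letting $t\to0$, we obtain $S_z=0$. The second assertion now follows from \eqref{eq:derivative}.
\end{proof}

\begin{lemma}\label{lem:rank_one}
If $h(z,z)\neq0$ and $h(z,\bullet)$ has rank one, then $B(z,\bullet)$ vanishes on $\Ker h(z,\bullet)$.
\end{lemma}
\begin{proof}
Put $W=\Ker h(z,\bullet)$, so that $E=\RR z\oplus W$. Let $A$ be the $g_z$-self-adjoint operator representing $-S_z$. Then $Az=0$, and $B(z,w)=Aw$ for $w\in W$ by \eqref{eq:derivative}.

Complete $z$ to an eigenbasis of $A$, and project the other basis vectors to $W$ along $z$. This yields a basis of $W$ whose elements $w$ satisfy $B(z,w)\in\Span(z,w)$. Both $\ell_z$ and $\ell_w$ vanish on $B(z,w)$, so $B(z,w)=0$ by Lemma~\ref{lem:plane}.
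\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We use induction on $\dim U/E$ and distinguish four cases. If $U=E$, we are in Case 2.

\emph{Case 1: there is no isotropic vector.} By a theorem of P.~Finsler \cite{finsler} and E.~Calabi \cite{calabi}, two real quadratic forms in at least three variables without a common non-trivial zero have a positive definite linear combination. Hence $h$ is diagonal in some basis $z_1,\dots,z_m$ of $E$. Lemma~\ref{lem:rank_one} applies to each $z_a$, so $B(z_a,z_b)=0$ for $a\neq b$.

Thus every $S_v$ is diagonal. Since $S_v(v,\bullet)=0$, we get $S_v=0$ if all coordinates of $v$ are non-zero, and by continuity for all $v$. For $r\in R\setminus 0$, \eqref{eq:R} would now give $F(r)^2=d_rL(r)=0$. Hence $R=0$.

\emph{Case 2: $h(z,\bullet)=0$ for some $z\neq0$.} By Lemma~\ref{lem:isotropic}, $B(z,\bullet)=0$. Hence both $z$ and $z+tu$ lie in the kernel of $S_{z+tu}$, and so $S_{z+tu}(u,\bullet)=0$ for small $t$. The trilinear form
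\[(u,w,w')\mapsto\left.\frac d{dt}\right|_{t=0}S_{z+tu}(w,w')\]
is therefore skew in its first two arguments. It is symmetric in the last two, so it vanishes. Differentiating \eqref{eq:R} at $v=z$ gives $g_z(\bullet,r)=0$ for all $r\in R$. Hence $R=0$.

\emph{Case 3: $h(z,\bullet)$ has rank one for some isotropic $z$.} By Lemma~\ref{lem:isotropic}, $B(z,w)=\xi(w)N$ for some $\xi\in E^*\setminus0$ and $N\in U\setminus E$. Then $\xi(v)\ell_v(N)=\ell_v(B(v,z))=0$, so $\ell_v(N)=0$ for all $v$ by continuity. Thus $B$ and $\ell$ induce data of the same kind with $U/\RR N$ in place of $U$. As $E$ embeds in this quotient with smaller codimension, $R=0$ by induction.

\emph{Case 4: $h(z,\bullet)$ has rank two for some isotropic $z$.} We claim that for every $r\in R\setminus0$, the vectors $h(z,r)$ and $h(r,r)$ form a basis of $U/E$. Note that $d_vL(r)=0$ for every isotropic $v$, by Lemma~\ref{lem:isotropic} and \eqref{eq:R}.

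Near $z$, the isotropic vectors form a submanifold whose tangent space at $z$ is $\Ker h(z,\bullet)$. If $h(z,r)=0$, we could differentiate $d_vL(r)=0$ along it in the direction $r$, and get $g_z(r,r)=0$. Hence $h(z,r)\neq0$, and in particular $z$ and $r$ are linearly independent. If $h(r,r)=-2s\,h(z,r)$ for some $s\in\RR$, then $z'=r+sz$ is isotropic. Then $d_zL$ and $d_{z'}L$ both vanish on $r\in\Span(z,z')$, contrary to Lemma~\ref{lem:plane}. This proves the claim.

Consequently, the odd function $r\mapsto h(z,r)\wedge h(r,r)\in\Lambda^2(U/E)\simeq\RR$ has no zeros on $R\setminus0$. This forces $\dim R\leq1$.

Suppose that $R=\RR r$ with $r\neq0$. By the claim, $E=\RR r\oplus\RR z\oplus W$ with $W=\Ker h(r,\bullet)$. For $w\in W$, the vector $B(r,w)$ lies in $R$ and is annihilated by $d_rL$, so it is zero. By \eqref{eq:derivative}, $W$ lies in the kernel of $S_r$. So does $r$, and moreover $S_r(z,z)=0$ because $B(z,z)=0$. Hence $S_r=0$, and \eqref{eq:R} gives $d_rL(r)=0$, a contradiction.
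\end{proof}

\begin{corollary}\label{cor:normal}
Let $e_1,e_2$ be an isometric pair with $m\geq3$ and $c_1+c_2\leq2$. Then the first normal spaces of $e=(e_1,e_2)\colon M\looparrowright V_1\oplus V_2$ have dimension at most $c_1+c_2$.
\end{corollary}
\begin{proof}
Fix $x\in M$. Put $U=(V_1\oplus V_2)/\Image d_xe$, and let $B$ be the second fundamental form of $e$ at $x$. Embed $E=T_xM$, with its induced norm, in $U$ by $w\mapsto[(d_xe_1(w),0)]$. Then $\dim U/E=c_1+c_2$.

With $L_i=\frac12F_i^2$, we have in local coordinates
\[L_1(d_xe_1(v))-L_2(d_xe_2(v))=0\]
for all $x$ and $v$. Consider the functional $\ell_v=(d_{d_xe_1(v)}L_1,\,-d_{d_xe_2(v)}L_2)$ on $V_1\oplus V_2$. Differentiating the identity in $v$ shows that $\ell_v$ descends to $U$. Differentiating in $x$ shows that $\ell_v(B(v,w))=0$. Clearly $\ell_v|_E=d_vL$. By Proposition~\ref{prop:key}, $\Image B$ injects into $U/E$.
\end{proof}

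\subsection{When the Weyl principle fails}
All our counterexamples are cylinders over surfaces. Let $\Sigma\subset\RR^2$ be open, and let $f_i\colon\Sigma\looparrowright Y_i$ be immersions into vector spaces. For $d_i\geq m-2$ we put
\begin{equation}\label{eq:cylinder}
e_i\colon\Sigma\times\RR^{m-2}\to V_i=Y_i\oplus\RR^{d_i},\qquad e_i(x,w)=f_i(x)+w .
\end{equation}

\begin{lemma}\label{lem:criterion}
Assume that the immersions \eqref{eq:cylinder} form an isometric pair for the norms $F_1,F_2$. Fix $x\in\Sigma$, $v\in\RR^2\setminus0$ and $a,b\in\{1,2\}$, and put $y_i=d_xf_i(v)$ and $N_i=\partial_a\partial_bf_i(x)$. If the function
\[\delta(w)=d_{y_1+w}F_1(N_1)-d_{y_2+w}F_2(N_2)\]
has no zeros on $\RR^{m-2}$, then $e_1^*\mu_k^{F_1}\neq e_2^*\mu_k^{F_2}$ for every $1\leq k\leq m-2$.
\end{lemma}
\begin{proof}
Shrinking $\Sigma$ and passing to subspaces of $V_i$, we may assume that $\Sigma$ is a disc, that the $f_i$ are embeddings, and that $d_i=m-2$. We will reduce the degree from $k$ to one.

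Let $\phi$ be a smooth translation-invariant valuation on a space $Y\oplus\RR$, and let $X\subset Y$ be a compact submanifold with corners. The conormal cycle of $X\times[0,t]$ consists of $\nc(X)\times[0,t]$ and of two pieces over the ends, which up to translation do not depend on $t>0$. By (V5), $\phi(X\times[0,t])$ is thus an affine function of $t$. Its slope
\[\phi'(X)=\phi(X\times[0,2])-\phi(X\times[0,1])\]
is a smooth translation-invariant valuation on $Y$, given up to signs by contracting the forms of $\phi$ with $\partial/\partial t$. If $\phi$ is even and of degree $k$, then $\phi'$ is even and of degree $k-1$.

Write $\RR^{m-2}=\RR^{m-k-1}\oplus\RR^{k-1}$, and apply this operation $k-1$ times to $\mu_k^{F_i}$. By (V5), the result is the valuation $\mu_1^{\tilde F_i}$ on $Y_i\oplus\RR^{m-k-1}$, where
\[\tilde F_i(y)=\mu_k^{F_i}\big([0,y]\times[0,1]^{k-1}\big)=\frac1{\omega_k}\vol_k(K_i(y)).\]
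Here $\omega_k$ is the volume of the Euclidean unit ball, and $K_i(y)\subset\RR\oplus\RR^{k-1}$ is the convex body with support function $(t,w)\mapsto F_i(ty+w)$. This support function is smooth on the sphere and depends smoothly on $y\neq0$, so $\tilde F_i$ is admissible.

Let $\tilde e_i$ be the restriction of $e_i$ to $\Sigma\times\RR^{m-k-1}$. If $e_1^*\mu_k^{F_1}=e_2^*\mu_k^{F_2}$, then by construction $\tilde e_1^*\mu_1^{\tilde F_1}=\tilde e_2^*\mu_1^{\tilde F_2}$. Since $m-k-1\geq1$, Proposition~\ref{prop:restriction}(ii) yields $d_{y_1}\tilde F_1(N_1)=d_{y_2}\tilde F_2(N_2)$.

On the other hand, $K_1(y_1)=K_2(y_2)=:K$, as the pair is isometric. Let $\nu_K$ be the surface area measure of $K$. We apply the formula for the first variation of volume \cite{schneider}, and use that $dF_i$ is odd and $0$-homogeneous. This gives
\[d_{y_1}\tilde F_1(N_1)-d_{y_2}\tilde F_2(N_2)=\frac1{\omega_k}\int_{S^{k-1}\cap\{t\neq0\}}|t|\,\delta(w/t)\,d\nu_K(t,w).\]
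The function $\delta$ has constant sign, and $\nu_K$ is not concentrated on $\{t=0\}$. The integral is therefore non-zero, a contradiction.
\end{proof}

\begin{example}[$c_1\geq1$, $c_2\geq2$]\label{exm:12}
Consider a round cylinder and a Clifford torus in $\CC^2$, parametrized by
\begin{align*}
f_1(x)&=\tfrac1{\sqrt2}\big(-\mathrm i\,\mathrm e^{\mathrm i(x_1+x_2)},\;x_1-x_2\big),\\
f_2(x)&=\tfrac{-\mathrm i}{\sqrt2}\big(\mathrm e^{\mathrm ix_1}-\mathrm e^{-\mathrm ix_2},\;\mathrm e^{\mathrm ix_1}+\mathrm e^{-\mathrm ix_2}\big).
\end{align*}
Their differentials are
\begin{align*}
d_xf_1(v)&=\tfrac1{\sqrt2}\big((v_1+v_2)\mathrm e^{\mathrm i(x_1+x_2)},\;v_1-v_2\big),\\
d_xf_2(v)&=\tfrac1{\sqrt2}\big(v_1\mathrm e^{\mathrm ix_1}+v_2\mathrm e^{-\mathrm ix_2},\;v_1\mathrm e^{\mathrm ix_1}-v_2\mathrm e^{-\mathrm ix_2}\big).
\end{align*}
Put $P(\zeta_1,\zeta_2)=(|\zeta_1|^2-|\zeta_2|^2)\operatorname{Re}(\zeta_1\bar\zeta_2)$. For both $i=1,2$ we have
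\[|d_xf_i(v)|=|v|,\qquad P(d_xf_i(v))=v_1v_2(v_1^2-v_2^2)\cos(x_1+x_2).\]
Let $Y_1=\CC\oplus\RR\subset\CC^2$ and $Y_2=\CC^2$. For small $\epsilon>0$, the formula
\[F(\zeta,w)=\big((|\zeta|^2+|w|^2)^2+\epsilon P(\zeta)\big)^{1/4}\]
defines norms on $V_1$ and $V_2$ for which \eqref{eq:cylinder} is an isometric pair. By the choice of $d_i$, any codimensions $c_1\geq1$ and $c_2\geq2$ can be obtained.

Take $(a,b)=(1,2)$. Then $N_2=0$, while $(v_1+v_2)N_1=\partial_1\big(d_xf_1(v)\big)$. Hence
\[(v_1+v_2)\,\delta(w)=\frac{\partial}{\partial x_1}F(d_xf_1(v),w)=-\frac{\epsilon\,v_1v_2(v_1^2-v_2^2)\sin(x_1+x_2)}{4F(d_xf_1(v),w)^3}.\]
For $v=(2,1)$ and $x_1+x_2=\pi/2$ this has no zeros. By Lemma~\ref{lem:criterion}, the pullbacks of $\mu_k$ differ for all $1\leq k\leq m-2$. If $d_1=d_2=m-2$, both maps can be regarded as immersions of codimension two into the same normed space $\CC^2\oplus\RR^{m-2}$.
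\end{example}

The next example is a flat variant of \cite[Example 5.6]{FW}.

\begin{example}[$c_1=0$, $c_2\geq3$]\label{exm:03}
Let $f_1$ be the identity map of $Y_1=\RR^2$, let $d_1=m-2$, and let $F_1$ be Euclidean. Let $Y_2=\RR^5$ and
\[f_2(x)=\Big(\cos x_1,\;\cos x_2,\;\frac{\sin x_1-\sin x_2}{\sqrt2},\;\cos\tau,\;\sin\tau\Big),\qquad\tau=\frac{\sin x_1+\sin x_2}{\sqrt2}.\]
Then $|d_xf_2(v)|=|v|$. In particular, the second derivatives of $f_2$ are orthogonal to its first derivatives. At $x=0$ the second derivatives are
\[(-1,0,0,-\tfrac12,0),\qquad(0,0,0,-\tfrac12,0),\qquad(0,-1,0,-\tfrac12,0),\]
which are linearly independent. It follows that the map $(x,[v])\mapsto[d_xf_2(v)]\in\RR\PP^4$ is immersive at the points of $\{0\}\times\RR\PP^1$. It is also injective on this set. For a small disc $\Sigma$ about $0$, it therefore embeds $\Sigma\times\RR\PP^1$ as a hypersurface in $\RR\PP^4$.

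Fix $v\neq0$ and put $y_2=d_0f_2(v)$. Cutting off a local defining function of this hypersurface, we obtain an admissible function $\psi$ on $\RR^5$ that vanishes on all tangent vectors of $f_2|_\Sigma$ and has $d_{y_2}\psi\neq0$. The functional $d_{y_2}\psi$ vanishes on $\Image d_0f_2$, so it is non-zero on some $N_2=\partial_a\partial_bf_2(0)$. Put
\[F_2(y,w)=\sqrt{|y|^2+|w|^2}+\epsilon\,\psi(y)\exp(-|w|^2/|y|^2).\]
The last term, extended by zero to $y=0$, is smooth away from the origin. Hence $F_2$ is a norm for small $\epsilon>0$. The pair \eqref{eq:cylinder} is isometric, and
\[\delta(w)=-\epsilon\,d_{y_2}\psi(N_2)\exp(-|w|^2/|v|^2)\neq0 .\]
Thus Lemma~\ref{lem:criterion} applies, and any $c_2\geq3$ can be obtained by the choice of $d_2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:curvature}]
On $Y=\RR^2\oplus\RR$ with coordinates $(\zeta,t)$, put $Q_1=|\zeta|^2+t^2$ and $Q_2=|\zeta|^2+2t^2$. The polynomial $Q_1Q_2$ has positive definite Hessian away from the origin. Indeed, in the variables $r=|\zeta|$ and $t$ the Hessian has positive trace and determinant $72r^4+180r^2t^2+144t^4$, and the remaining eigenvalue is $4r^2+6t^2$. Hence
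\[F=(Q_1Q_2+|w|^4)^{1/4}\]
is a strictly convex norm on $Y\oplus\RR^{m-2}$. Its unit sphere is real analytic, and its Gauss curvature vanishes where $w=0$ or $(\zeta,t)=0$.

For $1/\sqrt2<s<1$, the functions
\[\alpha_1(s)=\frac{2s^2-1}{1-s^2},\qquad\alpha_2(s)=\frac s{1-s^2}\]
are positive and have positive derivatives. Let $s(\tau)$ solve $\frac d{d\tau}(\alpha_1+\alpha_2)=\sqrt{\alpha_1\alpha_2}$ near $\tau=0$, so that $s'>0$. With $s=s(x_1+x_2)$, the metric $\alpha_1dx_1^2+\alpha_2dx_2^2$ has Gauss curvature
\[-\frac1{2\sqrt{\alpha_1\alpha_2}}\,\frac d{d\tau}\bigg(\frac1{\sqrt{\alpha_1\alpha_2}}\,\frac{d(\alpha_1+\alpha_2)}{d\tau}\bigg)=0 .\]
On a small disc $\Sigma$ about $0$ it is therefore induced by an embedding $\zeta\colon\Sigma\to\RR^2$. Put $f_1(x)=(\zeta(x),x_1)$ and $f_2(x_1,x_2)=f_1(x_2,x_1)$. Then
\[f_1^*Q_1=\frac{s\,(s\,dx_1^2+dx_2^2)}{1-s^2},\qquad f_1^*Q_2=\frac{dx_1^2+s\,dx_2^2}{1-s^2},\]
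and consequently
\begin{equation}\label{eq:swap}
f_2^*Q_2=s^{-1}f_1^*Q_1,\qquad f_2^*Q_1=s\,f_1^*Q_2 .
\end{equation}
Thus $f_1^*(Q_1Q_2)=f_2^*(Q_1Q_2)$, and the embeddings \eqref{eq:cylinder} into $Y\oplus\RR^{m-2}$ satisfy $e_1^*F=e_2^*F$.

Let $Q$ be a positive definite quadratic form, and let $f$ be an immersion with $f^*Q=q_1dx_1^2+q_2dx_2^2$. Then
\[d_{\partial_1f}(\log Q)(\partial_2^2f)=-\frac{\partial_1q_2}{q_1}.\]
If $f^*Q$ is multiplied by $s^{\pm1}$, the right hand side changes by $\mp(s'/s)\,q_2/q_1$. By \eqref{eq:swap},
\[d_{\partial_1f_2}(\log F)(\partial_2^2f_2)-d_{\partial_1f_1}(\log F)(\partial_2^2f_1)=\frac{s'}{4s}\Big(\frac1s-s\Big)\neq0 .\]
Since $F(\partial_1f_1)=F(\partial_1f_2)$, this shows that $\Phi_1^{e_1,F}\neq\Phi_1^{e_2,F}$. Proposition~\ref{prop:restriction}(ii) completes the proof.
\end{proof}

\subsection{When the Weyl principle holds}
The following criterion places no restriction on the codimensions.

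\begin{proposition}\label{prop:two}
Let $e_1,e_2$ be an isometric pair with $m\geq3$. Assume that all first normal spaces of $e=(e_1,e_2)$ have dimension at most two. Then $\Phi_j^{e_1,F_1}=\Phi_j^{e_2,F_2}$ for all $j$ in every chart, and $e_1^*\mu_k^{F_1}=e_2^*\mu_k^{F_2}$ for all $k$.
\end{proposition}
\begin{proof}
The function $G(y_1,y_2)=F_1(y_1)-F_2(y_2)$ is smooth near the non-zero tangent vectors of $e$, and
\[\Phi_j:=\Phi_j^{e,G}=\Phi_j^{e_1,F_1}-\Phi_j^{e_2,F_2}.\]
We show by induction on $j$ that $\Phi_j=0$ in every chart. For $j=0$, this says that the pair is isometric.

Let $j\geq1$. Fix a chart and a point in it, which we may take to be $0$. By assumption, $d_0^2e$ takes values in $\Image d_0e+\Span(N_1,N_2)$ for some $N_1,N_2\in V_1\oplus V_2$. After a substitution $x\mapsto x+\frac12\Gamma(x,x)$, we have
\[d_0^2e=h_1N_1+h_2N_2\]
with symmetric bilinear forms $h_1,h_2$. By Lemma~\ref{lem:codazzi}(ii) and the induction hypothesis, the substitution does not affect $\Phi_j(0,\bullet)$.

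In the new chart $\sfD_0=h_1\partial_{N_1}+h_2\partial_{N_2}$. Hence $\Phi_j(0,v)$ is a linear combination of $h_1^j,h_1^{j-1}h_2,\dots,h_2^j$. By Lemma~\ref{lem:codazzi}(i), $\iota_v\Phi_j(0,v)=0$ for all $v$. Lemma~\ref{lem:pencil} now gives $\Phi_j(0,\bullet)=0$, which completes the induction.

The last assertion follows from Proposition~\ref{prop:restriction}(i) and (V3).
\end{proof}

Taking $e_1=e_2$, we see that WWP holds in any codimension if the first normal spaces have dimension at most two. This contains the first part of \cite[Theorem A]{FW}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $c_1+c_2\leq2$, combine Corollary~\ref{cor:normal} and Proposition~\ref{prop:two}. Suppose that $c_1+c_2\geq3$ and, without loss of generality, $c_1\leq c_2$. Then either $c_1\geq1$ and $c_2\geq2$, or $c_1=0$ and $c_2\geq3$. These cases are covered by Examples~\ref{exm:12} and~\ref{exm:03}.
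\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Fix $x\in M$, and keep the notation of the proof of Corollary~\ref{cor:normal}. The spaces $V_1$ and $V_2$ embed in $U$ as hyperplanes that intersect in $E$. Choose a complement of $E$ in $U$ containing $\Image B$. It is spanned by vectors $N_i\in V_i$ transversal to $\Image d_xe_i$. In a suitable chart we then have $d_x^2e_i=h_iN_i$ for $i=1,2$, where $\rank h_1\geq3$.

By Proposition~\ref{prop:two} with $j=2$, for any $v\neq0$,
\[(\partial_{N_1}^2F_1)(d_xe_1(v))\;h_1^2=(\partial_{N_2}^2F_2)(d_xe_2(v))\;h_2^2 .\]
Both coefficients are positive, since the unit spheres are positively curved. A symmetric form of rank at least three is determined up to sign by its exterior square \cite[Chapter 12]{spivak5}. Hence $h_2=c\,h_1$ with $c\neq0$, and $d_x^2e=h_1N$ with $N=(N_1,cN_2)$. The second osculating space $\mathcal O_x=\Image d_xe\oplus\RR N$ of $e$ therefore has dimension $m+1$, and it projects isomorphically onto both $V_1$ and $V_2$.

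The usual argument for reduction of codimension shows that $\mathcal O_x$ is constant. Indeed, let $\xi$ be a local section of its annihilator. Then $\partial_l\xi$ vanishes on $\Image de$, and at $x$
\[(h_1)_{ab}\,(\partial_l\xi)(N)=(\partial_l\xi)(\partial_a\partial_be)=-\xi(\partial_a\partial_b\partial_le)\]
is symmetric in $a,b,l$. As $\rank h_1\geq2$, we get $(\partial_l\xi)(N)=0$. So $\partial_l\xi$ again annihilates $\mathcal O_x$, as required.

Thus $\mathcal O_x$ is the graph of a fixed linear isomorphism $A_0\colon V_1\to V_2$, and $de_2=A_0\circ de_1$. This proves the first assertion, and shows that $F_2\circ A_0=F_1$ on all tangent vectors of $e_1$. If $M$ is closed, every $y\in V_1$ is such a vector: take a non-zero functional vanishing on $y$, and a point where it is maximal on $e_1(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Let $n=\dim V$. In a chart, call the $2$-jet of $e$ at $x$ \emph{degenerate} if $\Image d_xe+\Image d_x^2e(v,\bullet)\neq V$ for every $v\in\RR^m$. The degenerate jets form a closed real algebraic set. It is a proper subset, as the map $x\mapsto(x,x_1^2,\dots,x_{n-m}^2)$ shows. It therefore has a Whitney stratification with strata of positive codimension.

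Cover $M$ by a locally finite family of compact sets, each contained in a chart. Consider the immersions whose $2$-jet extension is transversal to these strata over each of the compact sets. They form a dense set by Thom's transversality theorem. They form an open set because the cover is locally finite, and transversality over a compact set to a closed Whitney stratified set is an open condition \cite[Part I, Section 1.3]{GM}.

For such an immersion $e$, the points with degenerate jet have measure zero. At any other point $x$, the map $\theta\colon TM\to V$, $\theta(x,v)=d_xe(v)$, is a submersion at $(x,v)$ for a dense set of $v$. We now argue as in \cite[Proposition 5.8]{FW}. Let $O\subset M$ be open, and let $F,F'$ be norms that agree on $\theta(TO)$. Then they agree near $\theta(x,v)$ for a dense set of $(x,v)\in TO$. By continuity, all their derivatives agree on $\theta(TO)\setminus0$. Hence $\Phi_j^{e,F}=\Phi_j^{e,F'}$ over $O$ for all $j$, and we conclude by Proposition~\ref{prop:restriction}(i) and (V3).
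\end{proof}

\section{Concluding remarks and open problems}\label{sec:problems}

The hypothesis $\dim E\geq3$ in Proposition~\ref{prop:key} is necessary. The surfaces $f_1,f_2$ in the proof of Theorem~\ref{thm:curvature} form an isometric pair for the norm $(Q_1Q_2)^{1/4}$ on $\RR^3$, whose unit sphere is positively curved, and yet their forms $\Phi_1$ differ. On a surface the valuations do not detect this difference. They do on a cylinder over it, so by Theorem~\ref{thm:main} no positively curved extensions of this norm to $\RR^4$ make the two cylinders an isometric pair.

The counterexamples above are special, since they are ruled by parallel subspaces of dimension $m-2$. We do not know whether a generic immersion $e_1\colon M^m\looparrowright V_1$ of codimension $2\leq c<m$ satisfies the conclusion of Conjecture~\ref{conj:fu} for every isometric immersion $e_2$ of the same codimension. A related question is whether Allendoerfer's rigidity theorem for submanifolds of type number at least three (see \cite{DT}) extends to normed spaces. Theorem~\ref{thm:rigidity} is the case of codimension one.

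\begin{thebibliography}{99}

\bibitem{alesker1} S.~Alesker, \emph{Theory of valuations on manifolds. I. Linear spaces}, Israel J. Math. \textbf{156} (2006), 311--339.

\bibitem{alesker2} S.~Alesker, \emph{Theory of valuations on manifolds. II}, Adv. Math. \textbf{207} (2006), 420--454.

\bibitem{alesker_integral} S.~Alesker, \emph{Valuations on manifolds and integral geometry}, Geom. Funct. Anal. \textbf{20} (2010), 1073--1143.

\bibitem{alesker_fu} S.~Alesker and J.H.G.~Fu, \emph{Integral geometry and valuations}, Advanced Courses in Mathematics, CRM Barcelona, Birkh\"auser, 2014.

\bibitem{AF} J.C.~\'Alvarez Paiva and E.~Fernandes, \emph{Crofton formulas in projective Finsler spaces}, Electron. Res. Announc. Amer. Math. Soc. \textbf{4} (1998), 91--100.

\bibitem{bernig_HT} A.~Bernig, \emph{Valuations with Crofton formula and Finsler geometry}, Adv. Math. \textbf{210} (2007), 733--753.

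\bibitem{BB} A.~Bernig and L.~Br\"ocker, \emph{Valuations on manifolds and Rumin cohomology}, J. Differential Geom. \textbf{75} (2007), 433--457.

\bibitem{BFaS} A.~Bernig, D.~Faifman and G.~Solanes, \emph{Curvature measures of pseudo-Riemannian manifolds}, arXiv:1910.09635.

\bibitem{BFSW} A.~Bernig, J.H.G.~Fu, G.~Solanes and T.~Wannerer, \emph{The Weyl tube theorem for K\"ahler manifolds}, arXiv:2209.05806.

\bibitem{calabi} E.~Calabi, \emph{Linear systems of real quadratic forms}, Proc. Amer. Math. Soc. \textbf{15} (1964), 844--846.

\bibitem{DT} M.~Dajczer and R.~Tojeiro, \emph{Submanifold theory. Beyond an introduction}, Universitext, Springer, 2019.

\bibitem{faifman_contact} D.~Faifman, \emph{Contact integral geometry and the Heisenberg algebra}, Geom. Topol. \textbf{23} (2019), 3041--3110.

\bibitem{FW} D.~Faifman and T.~Wannerer, \emph{The Weyl principle on the Finsler frontier}, Selecta Math. (N.S.) \textbf{27} (2021). Numbering refers to arXiv:1912.09195.

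\bibitem{FW_fourier} D.~Faifman and T.~Wannerer, \emph{The Fourier transform on valuations is the Fourier transform}, arXiv:2309.07048.

\bibitem{finsler} P.~Finsler, \emph{\"Uber das Vorkommen definiter und semidefiniter Formen in Scharen quadratischer Formen}, Comment. Math. Helv. \textbf{9} (1937), 188--192.

\bibitem{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem{ivanov} S.~Ivanov, \emph{Monochromatic Finsler surfaces and a local ellipsoid characterization}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1741--1755.

\bibitem{IMN} S.~Ivanov, D.~Mamaev and A.~Nordskova, \emph{Banach's isometric subspace problem in dimension four}, Invent. Math. \textbf{233} (2023), 1393--1425.

\bibitem{klain} D.A.~Klain, \emph{Even valuations on convex bodies}, Trans. Amer. Math. Soc. \textbf{352} (2000), 71--93.

\bibitem{koldobsky} A.~Koldobsky, \emph{Fourier analysis in convex geometry}, American Mathematical Society, 2005.

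\bibitem{schneider} R.~Schneider, \emph{Convex bodies: the Brunn-Minkowski theory}, second edition, Cambridge University Press, 2014.

\bibitem{spivak5} M.~Spivak, \emph{A comprehensive introduction to differential geometry. Vol. V}, second edition, Publish or Perish, 1979.

\bibitem{weyl} H.~Weyl, \emph{On the volume of tubes}, Amer. J. Math. \textbf{61} (1939), 461--472.

\end{thebibliography}

\end{document}
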